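\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{Remark}
\newcommand{\I}{\mathbf I}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\dg}{\bigtriangleup}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the approximation theorem\\ for $k$-dimensional maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\scriptsize
We give a short proof of Turygin's theorem that the questions of Pasynkov and
Uspenskij on $k$-dimensional maps are equivalent. One implication comes from
superposing two subdivisions of an interval, the other from general position.
We also reprove the affirmative answer for maps into $C$-compacta, by writing
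the required map as a lacunary series.
\end{abstract}

\section{Introduction}

Throughout, compacta are metric, maps are continuous, and $\I=[0,1]$. A map $f$
is \emph{$k$-dimensional}, written $\dim f\le k$, if no fiber of $f$ has
dimension greater than $k$. Given an open cover $\omega$ of $X$, a map
$X\to Z$ is an \emph{$\omega$-map} if the preimage of some open cover of $Z$
refines $\omega$. A compactum $Y$ is a \emph{$C$-compactum} if, whenever
$\alpha_1,\alpha_2,\dots$ are open covers of $Y$, one can find disjoint open
families $\mu_n$ refining $\alpha_n$ which together cover $Y$.

A map $f\colon X\to Y$ \emph{admits approximation by $k$-dimensional simplicial
maps} if for all open covers $\omega_X$ of $X$ and $\omega_Y$ of $Y$ one can
form a commutative square
\begin{equation}\label{square}
\begin{array}{ccc}
X&\stackrel{\kappa_X}{\longrightarrow}&|\K|\\
\llap{$f$}\downarrow&&\downarrow\rlap{$p$}\\
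Y&\stackrel{\kappa_Y}{\longrightarrow}&|\LL|
\end{array}
\end{equation}
from an $\omega_X$-map $\kappa_X$, an $\omega_Y$-map $\kappa_Y$ and a simplicial
map $p$ with $\dim p\le k$. This notion and the following question are due to
Uspenskij \cite{usp}.

\medskip
$\mathbf{(Q_1)}$ Is such an approximation possible for all $k$-dimensional maps
of compacta?
\medskip

Dranishnikov and Uspenskij \cite{drusp} settled the case $k=0$. Turygin
\cite{tur} gave three further partial answers. He states the first one with $X$
also a $C$-compactum, an assumption we shall not need.

\begin{theorem}\label{C}
A $k$-dimensional map from a compactum $X$ to a $C$-compactum $Y$ admits
approximation by $k$-dimensional simplicial maps. The complexes in
\eqref{square} can be taken finite, with $\dim\LL\le\dim Y$ and
$\dim\K\le\dim Y+k$.
\end{theorem}

\begin{theorem}\label{plusone}
If $f$ is a map of compacta and $\dim f\le k$, then $f$ admits approximation by
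$(k+1)$-dimensional simplicial maps.
\end{theorem}

\begin{theorem}\label{bing}
If $f$ is a map of Bing compacta (compacta all of whose subcontinua are
indecomposable) and $\dim f\le k$, then $f$ admits approximation by
$k$-dimensional simplicial maps.
\end{theorem}

All three are obtained by relating $\mathbf{(Q_1)}$ to a question of Pasynkov
\cite{pas}. Write $f\dg g$ for the map $x\mapsto(f(x),g(x))$.

\medskip
$\mathbf{(Q_2)}$ Given a $k$-dimensional map of compacta $f\colon X\to Y$, can
one always make $f\dg g$ zero-dimensional by a choice of $g\colon X\to\I^k$?
\medskip

The main theorem of \cite{tur} says that the two questions have the same answer
for each individual map. The purpose of this note is to prove it simply.

\begin{theorem}\label{main}
For a map of compacta $f\colon X\to Y$ the following are equivalent:

$(a)$ $f$ admits approximation by $k$-dimensional simplicial maps;

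$(b)$ $\dim(f\dg g)\le0$ for some map $g\colon X\to\I^k$.

\noindent
When they hold, the complexes in \eqref{square} can be taken finite, with
$\dim\LL\le\dim Y$ and $\dim\K\le\dim Y+k$.
\end{theorem}

In \cite{tur}, the implication $(a)\Rightarrow(b)$ goes through an infinite tree
of separators. The tree yields a $\sigma$-compact set, which a theorem of Levin
\cite{lev} then converts into a map. The converse uses compatible triangulations
of a polyhedron and of its product with $\I^k$, followed by a chain of nerves.
Banakh and Valov \cite[Theorem 6]{bv} later proved a version of
$(b)\Rightarrow(a)$ for perfect maps of paracompact spaces and PL-maps.

Below, $(b)\Rightarrow(a)$ needs no triangulation: the barycentric coordinates
of $\kappa_X$ are lengths of intersections of intervals (Lemma \ref{intervals}).
For $(a)\Rightarrow(b)$ we compose $\kappa_X$ with a generic simplexwise affine
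map into $\R^k$ (Lemma \ref{generic}) and apply Baire's theorem. Only textbook
facts are used.

To deduce Theorem \ref{C} one needs the following result. For
finite-dimensional compacta, part $(i)$ is due to Toru\'nczyk \cite{tor} and
part $(ii)$ to Pasynkov \cite{pas,passt}. The extension to $C$-spaces is due to
Tuncali and Valov \cite{tv} and, independently for $C$-compacta, to Turygin
\cite{tur}.

\begin{theorem}\label{light}
Suppose that $X$ is a compactum, $Y$ is a $C$-compactum and $f\colon X\to Y$ is
$k$-dimensional. Then

$(i)$ $\dim f|_{X\setminus A}\le0$ for some $\sigma$-compact $A\subset X$ with
$\dim A\le k-1$;

$(ii)$ $\dim(f\dg g)\le0$ for some map $g\colon X\to\I^k$.
\end{theorem}

The proof in \cite{tv} and its streamlined form in \cite{tv2} rest on a
selection theorem of Gutev and Valov, on $Z$-sets in function spaces, and on
results of \cite{lev}. The proof in \cite{tur} uses the tree of separators
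again. We replace these tools by one series, formula \eqref{series}.

\begin{remark}
Only the proofs are offered as new, and we do not decide $\mathbf{(Q_1)}$ or
$\mathbf{(Q_2)}$ in general. Theorems \ref{C}, \ref{main} and \ref{light} are
proved in full. Theorems \ref{plusone} and \ref{bing} follow, as in \cite{tur},
from Theorem \ref{main} and results of Levin and Sternfeld. The ideas we have
borrowed are listed at the end.
\end{remark}

\section{Proofs}

All metrics are denoted by $\rho$, and $\R^k$ carries the maximum norm.
Polyhedra have the weak topology, so a compact subset of a polyhedron lies in a
finite subcomplex.

For a map of compacta $f\colon X\to Y$ and $\eps>0$, let $\CC_\eps$ be the set
of continua of diameter $\ge\eps$ that lie in fibers of $f$. The subcontinua of
$X$ form a compactum in the Hausdorff metric \cite[Chapter IV]{nad}, on which
$C\mapsto\diam g(C)$ is continuous for every map $g$ from $X$ to a metric space.
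Hence $\CC_\eps$ is compact. A compactum without nondegenerate subcontinua has
dimension $\le0$ \cite[\S1.4]{eng}. Therefore
\begin{equation}\label{criterion}
\dim(f\dg g)\le0\quad\text{if $g$ is nonconstant on every member of }
\bigcup_{\eps>0}\CC_\eps .
\end{equation}
It is enough to find such a $g$ with values in $\R^k$, since its image can be
scaled and translated into $\I^k$.

A \emph{partition of unity} is a finite family $u=(u_i)$ of nonnegative
continuous functions with sum $1$. The \emph{carrier} of $u_i$ is the set
$\{u_i>0\}$, and $\ord_xu$ is the number of indices $i$ with $u_i(x)>0$. These
indices span a simplex. All such simplices and their faces form the
\emph{nerve} of $u$, and $x\mapsto\sum_iu_i(x)\,i$ is the \emph{canonical map}
into the nerve. The preimages of the open stars of vertices are the carriers, so
the canonical map is an $\omega$-map whenever the carriers refine $\omega$.

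\begin{lemma}\label{intervals}
For any partitions of unity $u=(u_i)$ and $v=(v_j)$ on $X$ there is a partition
of unity $w=(w_{ij})$ such that
\[
\sum_jw_{ij}=u_i,\qquad\sum_iw_{ij}=v_j,\qquad
\ord_xw\le\ord_xu+\ord_xv-1\quad(x\in X).
\]
\end{lemma}

\begin{proof}
Cut $\I$ into consecutive segments $A_1(x),A_2(x),\dots$ of lengths
$u_1(x),u_2(x),\dots$, and also into consecutive segments $B_1(x),B_2(x),\dots$
of lengths $v_1(x),v_2(x),\dots$. Put
\[
w_{ij}(x)=\text{length of }A_i(x)\cap B_j(x).
\]
The endpoints depend continuously on $x$, so $w_{ij}$ is continuous, and the two
sums are as stated. The subdivisions have $\ord_xu-1$ and $\ord_xv-1$ distinct
cut points in $(0,1)$. Together these points cut $\I$ into at most
$\ord_xu+\ord_xv-1$ nondegenerate segments, one for each pair $(i,j)$ with
$w_{ij}(x)>0$.
\end{proof}

\begin{lemma}\label{generic}
Let $\K$ be a finite complex, and let $p\colon|\K|\to|\LL|$ be a $k$-dimensional
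map sending each simplex affinely into a simplex. Identify a map
$\ell\colon|\K|\to\R^k$ that is affine on simplices with the list of its values
at the vertices. Then $p\dg\ell$ is finite-to-one for a dense set of such maps
$\ell$.
\end{lemma}

\begin{proof}
For a simplex $\sigma$, let $E_\sigma$ be the kernel of the linear part of
$p|_\sigma$. The fiber of $p|_\sigma$ through an interior point has dimension
$\dim E_\sigma$, so $\dim E_\sigma\le k$. Hence some $\ell$ has linear part on
$\sigma$ which is injective on $E_\sigma$. Injectivity means that one of the
maximal minors of a matrix depending linearly on $\ell$ is nonzero, so it holds
for an open dense set of $\ell$. For $\ell$ in the intersection of these
finitely many sets, $p\dg\ell$ is injective on each simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(a)\Rightarrow(b)$. Let $G_\eps\subset C(X,\R^k)$ consist of the maps that are
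nonconstant on every member of $\CC_\eps$. For $g\in G_\eps$ the numbers
$\diam g(C)$, $C\in\CC_\eps$, are bounded away from zero by compactness, so
$G_\eps$ is open. By Baire's theorem and \eqref{criterion}, it remains to show
that $G_\eps$ is dense.

Fix $g_0\colon X\to\R^k$ and $\delta>0$. Let $\omega_X$ be a cover by nonempty
open sets $W$ with $\diam W<\eps$ and $\diam g_0(W)<\delta$. Take a square
\eqref{square} for $\omega_X$ and $\omega_Y=\{Y\}$; we may assume $\K$ finite.
Subdivide $\K$ until, for each vertex $a$, the $\kappa_X$-preimage of the open
star of $a$ lies in some $W_a\in\omega_X$. The map $p$ need not stay simplicial,
but Lemma \ref{generic} still applies. It gives $\ell$ such that $p\dg\ell$ is
finite-to-one and each $\ell(a)$ is within $\delta$ of a point of $g_0(W_a)$.
Put $g=\ell\circ\kappa_X$.

Each $g(x)$ is a convex combination of points $\ell(a)$ with $x\in W_a$, so
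$\|g-g_0\|\le2\delta$. Suppose that $f$ and $g$ are both constant on a continuum
$C$. Since $p\circ\kappa_X=\kappa_Y\circ f$, the connected set $\kappa_X(C)$
lies in a fiber of $p\dg\ell$, and is therefore a point. Then $C$ lies in some
$W_a$, and $\diam C<\eps$. Thus $g\in G_\eps$.

\smallskip
$(b)\Rightarrow(a)$. Let $\omega_X$ and $\omega_Y$ be given. Each fiber of
$f\dg g$ is a compactum of dimension $\le0$, so it is covered by a finite
disjoint family of open subsets of $X$ refining $\omega_X$. As $f\dg g$ is a
closed map, the same family covers the preimage of a neighborhood of the
corresponding point of $Y\times\I^k$. By Lebesgue's lemma, the preimage of every
sufficiently small subset of $Y\times\I^k$ is covered by such a family.

Choose partitions of unity $u$ on $Y$ and $v$ on $\I^k$ with
$\ord u\le\dim Y+1$ and $\ord v\le k+1$ everywhere. Take their carriers $U_i$
and $V_j$ so small that the $U_i$ refine $\omega_Y$ and each
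$(f\dg g)^{-1}(U_i\times V_j)$ is covered by a family $\nu_{ij}$ as above. Apply
Lemma \ref{intervals} to $(u_i\circ f)$ and $(v_j\circ g)$. The carrier of
$w_{ij}$ lies in $(f\dg g)^{-1}(U_i\times V_j)$, hence in $\bigcup\nu_{ij}$.

For $W\in\nu_{ij}$, let $b_{ijW}$ equal $w_{ij}$ on $W$ and $0$ elsewhere. This
function is continuous, because the boundary of $W$ misses $\bigcup\nu_{ij}$.
Since $\nu_{ij}$ is disjoint, $b=(b_{ijW})$ is a partition of unity with
$\ord_xb=\ord_xw$. Thus
\begin{equation}\label{count}
\sum_{j,W}b_{ijW}=u_i\circ f,\qquad\ord_xb\le\ord_{f(x)}u+k .
\end{equation}

Let $\kappa_X\colon X\to|\K|$ and $\kappa_Y\colon Y\to|\LL|$ be the canonical
maps into the nerves of $b$ and $u$. They are an $\omega_X$-map and an
$\omega_Y$-map. Define $p$ on vertices by $p(i,j,W)=i$. Let $\sigma_x$ and
$\tau_y$ be the smallest simplices containing $\kappa_X(x)$ and $\kappa_Y(y)$.
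Every simplex of $\K$ is a face of some $\sigma_x$. By the equality in
\eqref{count}, $p$ maps $\sigma_x$ onto $\tau_{f(x)}$, so it is simplicial, and
$p\circ\kappa_X=\kappa_Y\circ f$. By the inequality,
$\dim\sigma_x\le\dim\tau_{f(x)}+k$, so the affine surjection
$\sigma_x\to\tau_{f(x)}$ has fibers of dimension $\le k$. As $\K$ is finite,
$\dim p\le k$. Finally, $\dim\LL\le\dim Y$ by the choice of $u$, and
$\dim\K\le\dim\LL+k$.
\end{proof}

We turn to $C$-compacta. Call $h\colon X\to[-1,1]^k$ an \emph{$\eps$-wave over}
$O\subset Y$ if $\diam h(C)=2$ for all $C\in\CC_\eps$ with $f(C)\subset O$.

\begin{lemma}\label{wave}
Let $f\colon X\to Y$ be a $k$-dimensional map of compacta, $y\in Y$ and
$\eps>0$. Then there is an $\eps$-wave over some open neighborhood of $y$.
\end{lemma}

\begin{proof}
There is a zero-dimensional map $\varphi\colon f^{-1}(y)\to\R^k$. This classical
theorem of Hurewicz \cite{hur} is also a case of Theorem \ref{main}: the constant
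map on $f^{-1}(y)$ is approximated by means of nerves of fine partitions of
unity of order $\le k+1$. Extend $\varphi$ over $X$ by Tietze's theorem. The
function
\[
C\mapsto\max\{\rho(f(C),y),\ \diam\varphi(C)\}
\]
is continuous and positive on $\CC_\eps$, hence bounded below by some
$\delta>0$. Let $O$ be the open $\delta$-ball about $y$, and put
$h_j=\sin(2\pi\varphi_j/\delta)$ for $j=1,\dots,k$. If $C\in\CC_\eps$ and
$f(C)\subset O$, then some $\varphi_j(C)$ is a segment of length $\ge\delta$, and
so $h_j(C)=[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{light}]
We may assume $k\ge1$, and we begin with $(ii)$. Choose inductively numbers
$\eps_n\in(0,1/n)$, finite sets $H_n$ of maps $X\to[-1,1]^k$, and open covers
$\alpha_n=\{O_h:h\in H_n\}$ of $Y$, for $n\ge1$, so that

\smallskip
(A) $\|h(x)-h(x')\|\le4^{-n}$ whenever $h\in H_1\cup\dots\cup H_{n-1}$ and
$\rho(x,x')\le2\eps_n$;

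(B) each $h\in H_n$ is an $\eps_n$-wave over $O_h$.
\smallskip

\noindent
At step $n$, uniform continuity provides $\eps_n$. Lemma \ref{wave} and the
compactness of $Y$ then provide $H_n$ and $\alpha_n$.

Split the positive integers into infinitely many infinite sets $N$. For each
$N$, property $C$ gives disjoint open families $\mu_n$ refining $\alpha_n$,
$n\in N$, which together cover $Y$. Keep only a finite subcover, take a closed
shrinking of it, and apply Urysohn's lemma. This gives functions
$u_{n,G}\colon Y\to\I$, for $n\in N$ and $G\in\mu_n$, such that $u_{n,G}$
vanishes off $G$ and at each point of $Y$ one of them equals $1$. For
$G\in\mu_n$, let $h_{n,G}$ be a map $h\in H_n$ with $G\subset O_h$. Put
\begin{equation}\label{series}
g(x)=\sum_{n=1}^\infty4^{-n}\sum_{G\in\mu_n}u_{n,G}(f(x))\,h_{n,G}(x).
\end{equation}
Each inner sum has at most one nonzero term at each point, so the series
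converges uniformly.

Let $C$ be a nondegenerate continuum in a fiber $f^{-1}(y)$. On this fiber
$g=\sum_n4^{-n}c_nh_n$, with constants $c_n\in\I$ and maps $h_n\in H_n$. For
infinitely many $n$, at least one from each $N$, we have $c_n=1$ and
$y\in O_{h_n}$. Fix such an $n$ with $2\eps_n<\diam C$.

There is a continuum $D\subset C$ with $\eps_n\le\diam D\le2\eps_n$. Indeed,
take a closed $\eps_n$-ball in $C$ and let $D$ be the component of its center;
by the boundary bumping theorem \cite[Chapter V]{nad}, $D$ contains a point at
distance $\eps_n$ from the center. By (B) there are $x,x'\in D$ with
$\|h_n(x)-h_n(x')\|=2$. Using (A) for the earlier terms and $\|h_m\|\le1$ for
the later ones, we get
\[
\|g(x)-g(x')\|\ge2\cdot4^{-n}-\sum_{m<n}4^{-m}4^{-n}-\sum_{m>n}2\cdot4^{-m}
\ge4^{-n}\Bigl(2-\frac13-\frac23\Bigr)>0 .
\]
So $g$ is nonconstant on $C$, and $(ii)$ follows from \eqref{criterion}.

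\smallskip
That $(ii)$ implies $(i)$ is known \cite{lev,stern}; we include an argument for
completeness. It uses the countable closed sum theorem and Hurewicz's theorem
that a closed zero-dimensional map $P\to Q$ of separable metric spaces forces
$\dim P\le\dim Q$ \cite[\S\S1.5, 1.12]{eng}. Let $g\colon X\to\I^k$ be as in
$(ii)$. In each interval $J\subset\I$ with distinct rational endpoints choose a
Cantor set $D_J$, and fix a continuous surjection $\pi_J\colon D_J\to Y$. For
$1\le j\le k$ the set
\[
B_{J,j}=\{(\pi_J(t_j),t):t\in\I^k,\ t_j\in D_J\}\subset Y\times\I^k
\]
is homeomorphic to $D_J\times\I^{k-1}$. Hence
$A=\bigcup_{J,j}(f\dg g)^{-1}(B_{J,j})$ is $\sigma$-compact and
$\dim A\le k-1$. For $y\in Y$ the set $Z=\I\setminus\bigcup_J\pi_J^{-1}(y)$
contains no interval, so $\dim Z^k\le0$. Now $f^{-1}(y)\setminus A$ is the full
preimage of $Z^k$ under the closed zero-dimensional map $g|_{f^{-1}(y)}$.
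Therefore $\dim(f^{-1}(y)\setminus A)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{light}$(ii)$ supplies condition $(b)$ of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{plusone} and \ref{bing}]
Let $f\colon X\to Y$ be a $k$-dimensional map of compacta. Levin \cite{lev}
proved that $\dim(f\dg g)\le0$ for some $g\colon X\to\I^{k+1}$. Sternfeld
\cite{stern} proved that for Bing compacta $\I^{k+1}$ can be replaced by $\I^k$.
In each case apply the implication $(b)\Rightarrow(a)$ of Theorem \ref{main}.
\end{proof}

\section*{Acknowledgements}

Several ideas above come from elsewhere. The construction in Lemma
\ref{intervals} is the north-west corner rule of transportation theory, also
called the monotone coupling; geometrically it is the staircase triangulation of
a product of two simplices. The passage from $w$ to $b$ is the last step of
Turygin's proof \cite{tur}, which we have kept. Combining general position with
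Baire's theorem is the classical method of Hurewicz, and Banakh and Valov
\cite[Section 3]{bv2} pull maps back from polyhedral approximations in a more
general setting. The series \eqref{series} is modelled on Weierstrass's nowhere
differentiable function. Building all the covers $\alpha_n$ inductively before
invoking property $C$ follows the proof of Uspenskij's selection theorem
\cite{usp}.

\end{document}
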